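\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{case}{Case}
\newtheorem{subcase}{Case}[case]
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{\bf\Large One forbidden subgraph for Hamiltonicity:\\ a complexity dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $H$-free if it has no induced subgraph isomorphic to $H$. We determine the complexity of Hamiltonicity of $H$-free graphs for every graph $H$. The problem is solvable in polynomial time if $H$ is an induced subgraph of the disjoint union of $P_4$ and some isolated vertices, and it is NP-complete otherwise. The same dichotomy holds for Hamilton paths and for minimum path covers. This gives a common extension of the known results for cographs and for graphs of bounded independence number. We also classify the problem for $H$-heavy graphs, for all $H$ outside one family of disconnected graphs.
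\end{abstract}

\section{Introduction}

All graphs are finite and simple unless they are called multigraphs. Undefined terms can be found in \cite{BM}.

We write $P_i$ for the path on $i$ vertices, and $H+sP_1$ for the disjoint union of $H$ and $s$ isolated vertices. The number of components of $G$ is denoted $\omega(G)$. A \emph{path cover} of $G$ is a set of disjoint paths, possibly trivial, which together contain all vertices of $G$.

Let $G$ be a graph on $n$ vertices. It is \emph{$H$-free} if no induced subgraph of $G$ is isomorphic to $H$. The $P_4$-free graphs are called \emph{cographs}. A \emph{heavy pair} is a pair of nonadjacent vertices with degree sum at least $n$, and $G$ is \emph{$H$-heavy} if each induced copy of $H$ in $G$ contains a heavy pair. Thus $H$-free graphs are $H$-heavy. Also, if $H'$ is an induced subgraph of $H$, then $H'$-heavy graphs are $H$-heavy.

Bedrossian \cite{Bed} found all pairs of connected forbidden subgraphs that force a 2-connected graph to be Hamiltonian, and Li, Ryj\'a\v{c}ek, Wang and Zhang \cite{LRWZ} did the same for heavy subgraphs. A single subgraph is almost never enough for this purpose. It may nevertheless give enough structure to tell the Hamiltonian graphs from the others, and one would like to know exactly when it does.

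\begin{problem}
For which graphs $H$ can one decide in polynomial time whether an $H$-free graph, or an $H$-heavy graph, is Hamiltonian?
\end{problem}

Two positive answers are known. The first is classical.

\begin{theorem}[Jung \cite{Jung}; Lin, Olariu and Pruesse \cite{LOP}]\label{t:jung}
A cograph $G$ on at least three vertices is Hamiltonian if and only if $\omega(G-S)\le |S|$ whenever $G-S$ is disconnected. This can be decided in polynomial time.
\end{theorem}

The second was obtained only recently.

\begin{theorem}[Jedli\v{c}kov\'a and Kratochv\'{\i}l \cite{JK}; Fomin, Golovach, Sagunov and Simonov \cite{FGSS}]\label{t:alpha}
For every fixed $s$, Hamiltonicity of $sP_1$-free graphs can be decided in polynomial time.
\end{theorem}

For graphs $H$ lying between these two cases, recent work has concentrated on toughness conditions. Shan \cite{Shan} proved that 23-tough $(P_4+P_1)$-free graphs are Hamiltonian, and Chen \cite{Chen} has announced that 1-toughness suffices. Liu and Tian \cite{LT} proved that $2s$-connected 1-tough $(P_3+sP_1)$-free graphs are Hamiltonian. To our knowledge, the complexity for $(P_3+sP_1)$-free graphs and for $(P_4+sP_1)$-free graphs with general $s$ has been open.

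Our main result answers Problem 1 for all forbidden subgraphs.

\begin{theorem}\label{t:main}
Let $H$ be a graph. If $H$ is an induced subgraph of $P_4+sP_1$ for some $s\ge0$, then for $H$-free graphs the existence of a Hamilton cycle, the existence of a Hamilton path, and the minimum size of a path cover can be determined in polynomial time. Otherwise all three problems are NP-hard for $H$-free graphs.
\end{theorem}

For heavy subgraphs the boundary lies elsewhere. In particular, Theorem~\ref{t:jung} has no analogue for $P_4$-heavy graphs unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{t:heavy}
Let $H$ be a graph that is not of the form $P_3+sP_1$ with $s\ge1$. Hamiltonicity of $H$-heavy graphs can be decided in polynomial time if $H=P_3$ or $H$ is an induced subgraph of $P_2+sP_1$ for some $s\ge0$. Otherwise it is NP-complete.
\end{theorem}

Theorem~\ref{t:heavy} covers every connected $H$. We have not settled the excluded family.

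\begin{problem}
For fixed $s\ge1$, can Hamiltonicity of $(P_3+sP_1)$-heavy graphs be decided in polynomial time?
\end{problem}

The negative half of Theorem~\ref{t:main} follows from known results. The Hamilton cycle and Hamilton path problems are NP-complete for split graphs and for bipartite graphs \cite{Mul}. They are also NP-complete for $K_{1,3}$-free graphs: see \cite{Ber} for paths, and for cycles use \cite{GJT} and replace each vertex of a cubic graph by a triangle. Split graphs contain no induced $2P_2$, $C_4$ or $C_5$. So the problems are NP-hard unless $H$ is $\{2P_2,C_3,C_4,C_5,K_{1,3}\}$-free. Such an $H$ is a disjoint union of paths, at most one of which is nontrivial, and that path has at most four vertices.

We obtain the positive half from the following stronger result.

\begin{theorem}\label{t:apex}
For fixed $s\ge0$ and $k\ge1$, Hamiltonicity can be decided in polynomial time for graphs that become $(P_4+sP_1)$-free after the deletion of at most $k$ vertices.
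\end{theorem}

Indeed, let $G$ have $n\ge2$ vertices and let $1\le j\le n$. Then $G$ has a path cover with at most $j$ paths if and only if the join of $G$ and $K_j$ is Hamiltonian. This join is $(P_4+sP_1)$-free whenever $G$ is.

Section 2 shows that Jung's characterization survives in $(P_4+sP_1)$-free graphs up to an additive constant. In Section 3 we deal exactly with the graphs that lie within this constant of the boundary, by reducing them to graphs of bounded clique-width. Splitting along small separators and linking inside the highly connected parts is an idea taken from \cite{JK,FGSS}. The degree of our polynomial depends on $s$, whereas in \cite{FGSS} it does not.

\section{Some preliminaries}

A vertex is \emph{complete} to a subgraph if it is adjacent to all its vertices. It is \emph{mixed} on the subgraph if it has both a neighbor and a non-neighbor there. A set $S\subset V(H)$ is \emph{$\sigma$-tight} if
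\[
\omega(H-S)\ge2 \quad\text{and}\quad |S|\le\omega(H-S)+\sigma .
\]

The \emph{clique-width} of a graph is the least number of labels with which it can be built by four operations: creating a labeled vertex, taking a disjoint union, adding all edges between two label classes, and renaming a label. We use the following facts.
\begin{itemize}
\item[(A)] A connected cograph on at least two vertices is the join of two smaller cographs \cite{Sei}. Cographs have clique-width at most 2 \cite{CO}.
\item[(B)] If $G-X$ has clique-width at most $w$, then the clique-width of $G$ is bounded by a function of $w$ and $|X|$ \cite{BL}.
\item[(C)] For fixed $w$, Hamiltonicity of graphs of clique-width at most $w$ can be decided in polynomial time \cite{EGW,OS}.
\end{itemize}

The first lemma is a constructive form of Jung's theorem on path covers of cographs \cite{Jung}.

\begin{lemma}\label{l:cograph}
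Given a path cover $\cP$ of a cograph $L$, one can find in polynomial time either
\begin{itemize}
\item[$(i)$] a path whose vertex set is the union of the vertex sets of two paths of $\cP$, or
\item[$(ii)$] a set $T\subset V(L)$ with $\omega(L-T)=|T|+|\cP|$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|V(L)|$. If $L$ is disconnected, we treat its components separately. If $|\cP|=1$, we take $T=\emptyset$. So let $|\cP|\ge2$ and let $L$ be the join of $L_1$ and $L_2$.

If two different paths of $\cP$ have ends on opposite sides of the join, then $(i)$ holds. Hence we may assume that all ends are in $L_1$. If some path has an edge inside $L_2$, then another path can be inserted into this edge, and again $(i)$ holds. Otherwise the deletion of $L_2$ leaves a path cover $\cP_1$ of $L_1$ with $|\cP|+|V(L_2)|$ paths. We apply the induction hypothesis to $\cP_1$.

If it gives a set $T_1$, then $T=T_1\cup V(L_2)$ satisfies $(ii)$. Suppose that it merges $R,R'\in\cP_1$ into one path. Choose two paths $P,P'\in\cP$ whose union contains $R$ and $R'$. If $P\cup P'$ has $j$ vertices in $L_2$, then it contains $j+2$ paths of $\cP_1$. After the merger there are $j+1$ of them, and the $j$ vertices of $L_2$ connect these into a single path.
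\end{proof}

\begin{lemma}\label{l:cover}
Let $H$ be $(P_4+sP_1)$-free and let $p=s+24$. One can find in polynomial time either a path cover of $H$ with fewer than $p$ paths, or a set $T$ with $\omega(H-T)\ge|T|+p$.
\end{lemma}

\begin{proof}
Let $\cP$ be a path cover with $|\cP|\ge p$. It suffices to find either $T$ or a smaller path cover. We may assume that ends of different paths are nonadjacent. Let $W$ consist of one end of each path, so that $W$ is independent. Let $S$ be the set of vertices with at least six neighbors in $W$. No end of a path is in $S$.

The graph $L=H-S$ is a cograph. Indeed, at most 24 vertices of $W$ lie on or have a neighbor on a given induced $P_4$ of $L$, and $s$ further vertices of $W$ would complete an induced $P_4+sP_1$.

Suppose that a path of $\cP$ has an edge $uv$ with $u,v\in S$. We delete this edge and attach two other paths of $\cP$, one to $u$ and one to $v$, by their ends in $W$. This gives a smaller cover. So we may assume that the deletion of $S$ leaves a path cover of $L$ with $|\cP|+|S|$ paths, and we apply Lemma~\ref{l:cograph} to it. If we get a set $T_1$, then $T=S\cup T_1$ is as required.

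Otherwise two paths $R,R'$ of this cover merge into a path $R''$. The paths of $\cP$ have at most four edges between $R\cup R'$ and $S$. We delete these edges and replace $R\cup R'$ by $R''$. For each deleted edge, we join its end in $S$ to the end in $W$ of a path of $\cP$ that contains neither $R$ nor $R'$, using a different path each time. This is possible because at most five paths are excluded at each step. The result is a path cover with one more edge than $\cP$, and hence with one path fewer.
\end{proof}

The path $P_{2s+4}$ contains an induced $P_4+sP_1$. So in a $(P_4+sP_1)$-free graph every shortest path has at most $2s+3$ vertices, and every shortest odd cycle has at most $2s+4$.

The next lemma uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, with an absorber of constant size.

\begin{lemma}\label{l:absorb}
For every $s\ge1$ there are constants $\kappa_0$ and $\sigma_0$ with the following property. Given a $\kappa_0$-connected $(P_4+sP_1)$-free graph $H$ and distinct vertices $x,y$, one can find in polynomial time either a Hamilton $(x,y)$-path or a $\sigma_0$-tight set.
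\end{lemma}

\begin{proof}
Set
\[
p=s+24,\qquad b=2(s+3)^2,\qquad q=pb,\qquad r=2qb^2 .
\]
The sets that we reserve below have total size bounded in terms of $s$. We take $\sigma_0$ to be such a bound and $\kappa_0=\sigma_0+3$. Thus $H$ stays connected, with at least three vertices, after any reserved vertices are deleted.

Every connected non-bipartite $(P_4+sP_1)$-free graph has a dominating set of at most $b$ vertices that induces a connected non-bipartite subgraph. To see this, first find a dominating set of at most $s+3$ vertices. In a cograph use (A). Otherwise take an induced $P_4$ and a maximal independent set among the vertices with no neighbor on it. Then connect these vertices to a shortest odd cycle by shortest paths.

We choose disjoint sets $B_1,\ldots,B_N$ one after another, where the constant $N=N(s)$ is specified below. The set $B_i$ is a dominating set of the kind just described in
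\[
H-(\{x,y\}\cup B_1\cup\cdots\cup B_{i-1}).
\]
If this graph is bipartite at some step, then the complement in $V(H)$ of its larger color class is $\sigma_0$-tight, and we stop. Otherwise let $B=B_1\cup\cdots\cup B_N$.

\medskip\noindent\emph{The absorber.}
Call $B_1,\ldots,B_{br}$ \emph{early} and the other sets \emph{late}. Number the vertices of each late set. For each of these vertices, record one neighbor in each early set. If $N$ is large enough, there are $r$ late sets that induce the same numbered graph $F$ on $\{1,\ldots,m\}$ and have the same records. We call these sets \emph{rows}. For $1\le\alpha\le m$, the \emph{column} $M_\alpha$ consists of the $r$ vertices numbered $\alpha$ in the rows.

The vertices of $M_\alpha$ have a common neighbor in every early set. Put $\ell_\alpha=q\,d_F(\alpha)$, so that $2\le2\ell_\alpha\le r$. Since $m\le b$, there are disjoint sets $A_1,\ldots,A_m$ of vertices of early sets such that $|A_\alpha|=r-\ell_\alpha$ and every vertex of $A_\alpha$ is complete to $M_\alpha$. Let $Z$ be the union of all sets $M_\alpha$ and $A_\alpha$.

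Next we construct a path $Q$ in $H+xy$ that avoids $Z$, contains $B\setminus Z$ and the edge $xy$, and has both ends outside $B\cup\{x,y\}$. To do so, choose the two ends and list the prescribed vertices between them, with $x$ and $y$ consecutive. Connect all other consecutive pairs by shortest paths that avoid $Z$, the other listed vertices and the paths already chosen. The order of $Q$ is bounded in terms of $s$. We reserve $B\cup V(Q)$.

Apply Lemma~\ref{l:cover} to $H-(Z\cup V(Q))$. If it gives a set $T$, then $T\cup Z\cup V(Q)$ is $\sigma_0$-tight. Otherwise, together with $Q$, we have at most $p$ disjoint paths that cover $V(H)\setminus Z$. We call them \emph{pieces}. The ends of the pieces lie outside $B\cup\{x,y\}$, so each of them has a neighbor in every row.

\medskip\noindent\emph{Absorbing the pieces.}
Extend each piece at both ends into the rows, using different rows for all extensions. We now define a multigraph $\Gamma$ on $\{1,\ldots,m\}$, with loops allowed. Start with $2q$ copies of each edge of $F$. For each extended piece, with ends in $M_\alpha$ and $M_\beta$ say, do the following.
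\begin{itemize}
\item Add an edge $\alpha\beta$ representing this piece.
\item Choose an $(\alpha,\beta)$-walk $e_1e_2\cdots e_{2j+1}$ in $F$ of odd length less than $2m$. It exists because $F$ is connected and not bipartite.
\item Remove one copy of each of $e_1,e_3,\ldots,e_{2j+1}$, and add one copy of each of $e_2,e_4,\ldots,e_{2j}$.
\end{itemize}
These three steps together change no degree. At most $pb=q$ copies are removed in total, so a copy of every edge of $F$ remains. Hence $\Gamma$ is connected, $d_\Gamma(\alpha)=2\ell_\alpha$ for all $\alpha$, and $\Gamma$ has at most $qb^2=r/2$ edges.

We can therefore represent each copy of an edge of $F$ by the corresponding edge in a row of its own. Now all edges of $\Gamma$ are represented by disjoint paths, and exactly $2\ell_\alpha$ vertices of $M_\alpha$ are ends of these paths.

Follow an Euler tour of $\Gamma$. It passes through $\alpha$ exactly $\ell_\alpha$ times, and at each passage two vertices of $M_\alpha$ have to be connected. In $\ell_\alpha-1$ passages we use one vertex of $A_\alpha$. In the last passage we use a path that alternates between the other $r-2\ell_\alpha+1$ vertices of $A_\alpha$ and the $r-2\ell_\alpha$ unused vertices of $M_\alpha$. This gives a Hamilton cycle of $H+xy$ containing the edge $xy$.
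\end{proof}

\section{Proof of Theorem \ref{t:apex}}

A \emph{$k$-host} of a graph $H$ is a graph $G$ that contains $H$ as a proper induced subgraph, such that at most $k$ vertices outside $H$ have a neighbor in $H$. We call these vertices the \emph{attachments}. For a graph $F$ with $V(F)=V(H)$, let $G_F$ be obtained from $G$ by replacing the edges of $H$ with those of $F$.

A family $\cF$ of graphs on $V(H)$ \emph{$k$-represents} $H$ if, for every $k$-host $G$ of $H$, the graph $G$ is Hamiltonian exactly when $G_F$ is Hamiltonian for some $F\in\cF$. If $\{F\}$ has this property, we say that $F$ and $H$ are \emph{$k$-equivalent}. We prove the following statement.
\begin{itemize}
\item[$(*)$] For all $s\ge0$ and $k\ge1$ there are a constant $w$ and a polynomial-time algorithm which, given a $(P_4+sP_1)$-free graph $H$, lists a family of graphs of clique-width at most $w$ that $k$-represents $H$.
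\end{itemize}

This implies the theorem. Given $G$ with more than $k$ vertices, we find by exhaustive search a set $X$ of $k$ vertices such that $H=G-X$ is $(P_4+sP_1)$-free. Then $G$ is a $k$-host of $H$. By (B) and (C), each listed graph $G_F$ can be tested in polynomial time.

We prove $(*)$ by induction on $s$, for all $k$ simultaneously. For $s=0$ we take $\{H\}$. Let $s\ge1$, take $\kappa_0$ and $\sigma_0$ from Lemma~\ref{l:absorb}, and set
\[
\sigma=\sigma_0+k(2s+3),\qquad \tau=\sigma+k+2s+2,\qquad
\kappa=\max\{\kappa_0+k(2s+3),\,6\tau\}.
\]
If $|V(H)|\le\kappa$, we again take $\{H\}$. Otherwise there are two cases.

\begin{case}
$H-X$ is disconnected for some set $X$ with $|X|<\kappa$.
\end{case}

Let $H_1,\ldots,H_j$ be the components of $H-X$. Each of them is $(P_4+(s-1)P_1)$-free. If $j>k+\kappa$, then deleting $X$ and the attachments shows that no $k$-host of $H$ is Hamiltonian, and we output the empty family.

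Otherwise we compute, by induction, a family $\cF_i$ that $(k+\kappa)$-represents $H_i$. We output all graphs obtained from $H$ by replacing each $H_i$ with a member of $\cF_i$. A $k$-host of $H$ is a $(k+\kappa)$-host of $H_i$, and it remains one when the other components are replaced. So the output $k$-represents $H$. It has polynomial size because $j$ is bounded, and its members have bounded clique-width by (B).

\begin{case}
$H$ is $\kappa$-connected.
\end{case}

\begin{claim}\label{c:link}
In polynomial time we can either find a $\sigma$-tight set or conclude that $H$ is $k$-equivalent to the complete graph on $V(H)$.
\end{claim}

\begin{proof}
Consider every list of disjoint sets $\{x_1,y_1\},\ldots,\{x_j,y_j\}$ of vertices with $j\le k$ and $x_j\ne y_j$. We allow $x_i=y_i$ for $i<j$. For $i=1,\ldots,j-1$, connect $x_i$ to $y_i$ by a shortest path that avoids the other listed vertices and the earlier paths. Delete these paths, which have at most $k(2s+3)$ vertices in total, and apply Lemma~\ref{l:absorb} to $x_j,y_j$ in the remaining graph. A $\sigma_0$-tight set there, together with the deleted vertices, is $\sigma$-tight in $H$.

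Suppose that this never happens. Then for every list, $H$ has a path cover consisting of $(x_i,y_i)$-paths. Let $K$ be the complete graph on $V(H)$ and let $G$ be a $k$-host of $H$. A Hamilton cycle of $G_K$ meets $K$ in at most $k$ paths, at least one of which is nontrivial. They can be replaced by a path cover of $H$ with the same pairs of ends, so $G$ is Hamiltonian. The converse is clear.
\end{proof}

Complete graphs have clique-width at most 2, so we may assume that we have a $\sigma$-tight set $S$. If a vertex of $S$ has neighbors in at most one component of $H-S$, we remove it from $S$. The set remains $\sigma$-tight. Hence we may assume that every vertex of $S$ has neighbors in at least two components.

From now on, a \emph{component} is a component of $H-S$. Since $|S|\ge\kappa\ge6\tau$, there are at least $5\tau>s$ components. Therefore every component is a cograph.

\begin{claim}\label{c:mixed}
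A vertex $u\in S$ that is mixed on some component is complete to all but at most $s+1$ components.
\end{claim}

\begin{proof}
The component on which $u$ is mixed has an edge $x'x$ such that $u$ is adjacent to $x$ but not to $x'$. Let $y$ be a neighbor of $u$ in another component. Then $x'xuy$ is an induced $P_4$. Each further component to which $u$ is not complete contains a vertex with no neighbor on this path. So there are at most $s-1$ such further components.
\end{proof}

Call a component \emph{poor} if at most $2\tau$ vertices of $S$ are complete to it.

\begin{claim}\label{c:poor}
There are at most $2s+2$ poor components.
\end{claim}

\begin{proof}
Let $S_0$ be the set of vertices of $S$ that are complete to all but at most $s+1$ components. A poor component has at least $6\tau$ neighbors in $S$, and at least $4\tau$ of them are mixed on it. So if a poor component exists, then $|S_0|\ge4\tau$ by Claim~\ref{c:mixed}. Thus for each poor component, at least half of the vertices of $S_0$ are not complete to it. The claim follows by double counting.
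\end{proof}

Let $\cC$ be the set of components that are not poor, and let $c=|\cC|$. Then $c\ge4\tau\ge3s$ and
\begin{equation}\label{e:tight}
|S|+k\le c+\tau .
\end{equation}
For $u\in S$, let $\cN(u)$ be the set of members of $\cC$ to which $u$ is complete in $H$, and let $\cM(u)=\cC\setminus\cN(u)$. Call $u$ \emph{pure} if $|\cM(u)|\ge s+2$. By Claim~\ref{c:mixed}, a pure vertex $u$ has no neighbor in any member of $\cM(u)$.

\begin{claim}\label{c:laminar}
If $u$ and $v$ are pure and $|\cM(u)\cap\cM(v)|\ge s$, then $\cN(u)$ and $\cN(v)$ are disjoint or one contains the other.
\end{claim}

\begin{proof}
Otherwise choose vertices $x$, $y$ and $z$ in members of $\cN(u)\setminus\cN(v)$, $\cN(v)\setminus\cN(u)$ and $\cN(u)\cap\cN(v)$, respectively. If $uv\in E(H)$, then $xuvy$ is an induced $P_4$. If not, then $xuzv$ is one. Vertices from $s$ members of $\cM(u)\cap\cM(v)$ complete an induced $P_4+sP_1$, a contradiction.
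\end{proof}

We shall add edges between $S$ and the members of $\cC$. The symbols $\cN$ and $\cM$ always refer to the original graph $H$. The next claim uses the exchange of two edges that underlies the Bondy--Chv\'atal closure \cite{BC}.

\begin{claim}\label{c:switch}
Let $H'$ be obtained from $H$ by adding edges between $S$ and members of $\cC$. Let $u\in S$ and $C\in\cC$, and let $\mathcal A\subset\cC$ be a set of components to which $u$ is complete in $H'$. Let $D$ be the set of vertices of $S$ which, in $H'$, have a neighbor in a member of $\mathcal A$ and are not complete to $C$. If
\[
|D|+k<|\mathcal A|,
\]
then making $u$ complete to $C$ gives a graph $k$-equivalent to $H'$.
\end{claim}

\begin{proof}
We may assume that $u$ is not complete to $C$ in $H'$, so that $C\notin\mathcal A$. In a $k$-host with the new edges added, take a Hamilton cycle with as few new edges as possible. Suppose that it contains a new edge $ux$, and orient it from $u$ to $x$.

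For each member of $\mathcal A$ choose an edge $yv$ by which the cycle leaves it, directed from $y$ to $v$. The vertices $v$ are distinct, and each is an attachment or belongs to $S$. As $|\mathcal A|>|D|+k$, one of them belongs to $S$ and is complete to $C$ in $H'$. In particular $v\ne u$. Replacing $ux$ and $yv$ with $uy$ and $xv$ gives a Hamilton cycle with fewer new edges, a contradiction.
\end{proof}

Let $d(C)$ be the number of vertices of $S$ that are complete to $C$ in the current graph. Then $d(C)>2\tau$ for all $C\in\cC$. Taking for $\mathcal A$ all members of $\cC$ to which $u$ is complete, and using \eqref{e:tight}, we get a special case of Claim~\ref{c:switch}.
\begin{itemize}
\item[$(**)$] If $u$ is currently complete to all but at most $j$ members of $\cC$, and $d(C)>j+\tau$, then we may make $u$ complete to $C$.
\end{itemize}

We now process the vertices of $S$ one at a time. Let $U$ be the set of processed vertices, which is initially empty. Each vertex of $U$ has been made complete to all members of $\cC$, and the vertices of $S\setminus U$ have received no new edges.

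If $U\ne S$, choose $u\in S\setminus U$ with $|\cM(u)|$ minimum. If $u$ is not pure, then $(**)$ with $j=s+1$ lets us make it complete to all members of $\cC$, and we add it to $U$.

Suppose that $u$ is pure. Then all vertices of $S\setminus U$ are pure. Put $\cY=\cM(u)$, and partition $S\setminus U$ into three sets:
\begin{align*}
S_1&=\{v\in S\setminus U:\ \cN(v)\subset\cN(u)\},\\
S_2&=\{v\in S\setminus (U\cup S_1):\ \cN(v)\subset\cY\},\\
S_3&=S\setminus(U\cup S_1\cup S_2).
\end{align*}
Note that $u\in S_1$. By the choice of $u$, we have $|\cN(v)|\le|\cN(u)|$ for all $v\in S\setminus U$. So for $v\in S_3$ the sets $\cN(v)$ and $\cN(u)$ are neither nested nor disjoint, and Claim~\ref{c:laminar} gives $|\cM(v)\cap\cY|<s$.

For $C\in\cY$, let $e(C)$ be the number of vertices $v\in S_3$ with $C\in\cM(v)$. Then
\begin{equation}\label{e:errors}
\sum_{C\in\cY}e(C)\le s|S_3| .
\end{equation}
Hence the set $\cY'=\{C\in\cY: e(C)>|S_3|/2\}$ has at most $2s$ members.

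\begin{subcase}
$|\cN(u)|>|S_1|+k+4s$.
\end{subcase}

We make $u$ complete to all members of $\cY$ in three steps.

First let $C\in\cY$ satisfy $e(C)\le4s$, and apply Claim~\ref{c:switch} with $\mathcal A=\cN(u)$. The vertices of $U$ are complete to $C$, and those of $S_2$ have no neighbor in a member of $\mathcal A$. So $|D|\le|S_1|+4s$, and we may make $u$ complete to $C$. By \eqref{e:errors}, at most $|S_3|/4$ members of $\cY$ remain after this step.

Next let $C\notin\cY'$ be one of the remaining members. Then $d(C)\ge|S_3|/2$ and $d(C)>2\tau$, so $d(C)>|S_3|/4+\tau$ and $(**)$ applies.

Finally at most $2s$ members remain, and $(**)$ applies to them because $2\tau\ge2s+\tau$. We add $u$ to $U$ and choose the next vertex.

\begin{subcase}
$|\cN(u)|\le|S_1|+k+4s$.
\end{subcase}

In this case we stop processing vertices. Since $c=|\cY|+|\cN(u)|$ and $k+4s\le2\tau$, inequality \eqref{e:tight} gives
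\begin{equation}\label{e:sink}
|U|+|S_2|+|S_3|+k\le|\cY|+3\tau .
\end{equation}

If $|S_3|\le8\tau$, we add no more edges. If $|S_3|>8\tau$, we make every $v\in S_3$ complete to every $C\in\cY\setminus\cY'$. To justify this, apply Claim~\ref{c:switch} to $v$ and $C$ with $\mathcal A=\cY\cap\cN(v)$. The vertices of $S_1$ have no neighbor in a member of $\mathcal A$. So by \eqref{e:sink},
\[
|D|+k\le|S_2|+|S_3|/2+k<|\cY|-\tau\le|\cY|-s\le|\mathcal A| .
\]

\medskip
The process ends either with $U=S$ or in Case 2.2. If it ends with $U=S$, we regard $S_1,S_2,S_3,\cY$ and $\cY'$ as empty. Let $H^+$ be the final graph. It is $k$-equivalent to $H$. Let $E_0$ be the set of edges of $H^+$ of the following types:
\begin{itemize}
\item[(a)] edges with both ends in $S$;
\item[(b)] edges between $S$ and a poor component or a member of $\cY'$;
\item[(c)] edges between $S_3$ and a member of $\cC\setminus\cY$.
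\end{itemize}

\begin{claim}\label{c:few}
Every Hamilton cycle of a $k$-host of $H^+$ contains at most $10\tau$ edges of $E_0$.
\end{claim}

\begin{proof}
Orient the cycle, and call its maximal subpaths inside $H-S$ \emph{segments}. Each segment is followed by an attachment or by a vertex of $S$, and each edge of type (a) is directed to a vertex of $S$. These vertices are all distinct. By \eqref{e:tight}, the number of segments plus the number of edges of type (a) on the cycle is at most $c+\tau$.

At least $c-2s$ segments lie in members of $\cC\setminus\cY'$. So the cycle has at most $2(\tau+2s)\le4\tau$ edges of types (a) and (b).

Edges of type (c) occur only if the process ends in Case 2.2. Then each member of $\cY$ sends at least two edges of the cycle to $U\cup S_2\cup S_3$ and the attachments. By \eqref{e:sink}, the degrees of these vertices on the cycle sum to at most $2|\cY|+6\tau$. Hence the cycle has at most $6\tau$ edges of type (c).
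\end{proof}

Let $H_0=H^+-E_0$ if $|S_3|>8\tau$, and let $H_0=(H^+-E_0)-S_3$ otherwise.

\begin{claim}\label{c:cw}
$H_0$ has clique-width at most 3.
\end{claim}

\begin{proof}
In $H_0$ the vertices of $S$ are pairwise nonadjacent, and none of them is mixed on a component of $H-S$. For such a vertex $v$, let $\cN_0(v)$ be the set of components to which it is complete in $H_0$. Then
\[
\cN_0(v)=\begin{cases}
\cC\setminus\cY' & \text{if } v\in U,\\
\cN(v)\subset\cC\setminus\cY & \text{if } v\in S_1,\\
\cN(v)\setminus\cY'\subset\cY\setminus\cY' & \text{if } v\in S_2,\\
\cY\setminus\cY' & \text{if } v\in S_3.
\end{cases}
\]
For $v,v'\in S_1$ we have $|\cM(v)\cap\cM(v')|\ge|\cY|\ge s$. For $v,v'\in S_2$, the set $\cM(v)\cap\cM(v')$ contains $\cN(u)$, and it also has at least $c-2|\cN(u)|$ members. So it has at least $c/3\ge s$ members. By Claim~\ref{c:laminar}, any two of the sets $\cN_0(v)$ are therefore nested or disjoint.

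We build $H_0$ along this laminar family, starting with its minimal members. Each component is a cograph, so we can build it with two labels and then give all its vertices label 1. For a member $\mathcal L$ of the family, take the disjoint union of the graphs already built for the maximal members properly contained in $\mathcal L$ and of the remaining components in $\mathcal L$. Add the vertices $v$ with $\cN_0(v)=\mathcal L$, with label 3. Join label 3 to label 1, and rename 3 as 2. A final disjoint union gives $H_0$.
\end{proof}

Let $\cF$ consist of all graphs obtained from $H^+$ by deleting all but at most $10\tau$ edges of $E_0$. This family can be listed in polynomial time. By Claim~\ref{c:few} it $k$-represents $H^+$, and hence $H$. Each member of $\cF$ becomes an induced subgraph of $H_0$ after the deletion of at most $28\tau$ vertices. So its clique-width is bounded, by Claim~\ref{c:cw} and (B).

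This proves $(*)$, and with it Theorems~\ref{t:apex} and~\ref{t:main}. \qed

\section{Proof of Theorem \ref{t:heavy}}

Every graph that is not an induced subgraph of any $P_4+sP_1$ is covered by Theorem~\ref{t:main}, since $H$-free graphs are $H$-heavy. A $P_3$-heavy graph is Hamiltonian if and only if it is 2-connected, by Fan's theorem \cite{Fan}. The remaining graphs $H$ in the statement either are induced subgraphs of some $P_2+sP_1$ or contain an induced $P_4$. So it suffices to prove two claims.

\setcounter{claim}{0}
\begin{claim}
For fixed $s$, Hamiltonicity of $(P_2+sP_1)$-heavy graphs can be decided in polynomial time.
\end{claim}

\begin{proof}
Let $G$ be $(P_2+sP_1)$-heavy of order $n$, and let $G'$ be obtained by joining all heavy pairs of $G$. By \cite{BC}, $G'$ is Hamiltonian if and only if $G$ is. By Theorem~\ref{t:main}, it is enough to show that $G'$ is $(P_4+sP_1)$-free.

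Suppose that $G'$ has an induced $P_4+sP_1$ with path $v_1v_2v_3v_4$. If $v_1v_2$ or $v_3v_4$ is an edge of $G$, then this edge and the $s$ isolated vertices form an induced $P_2+sP_1$ of $G$ with no heavy pair. So both pairs are heavy, and $\sum_{i=1}^4 d_G(v_i)\ge2n$. But then $v_1,v_3$ or $v_2,v_4$ is a heavy pair of $G$ and is joined in $G'$, a contradiction.
\end{proof}

\begin{claim}
Hamiltonicity of $P_4$-heavy graphs is NP-complete.
\end{claim}

\begin{proof}
It is NP-complete to decide whether a bipartite graph $B$ with classes $X,Y$ and $|X|=|Y|+1$ has a Hamilton path. To see this, take a balanced bipartite instance of the Hamilton cycle problem. Add a new vertex $x'$ with the same neighbors as some vertex $x$, and attach a pendant path of length two to each of $x$ and $x'$.

Given such a graph $B$, add a clique $K$ of order $|X|+|Y|$ and all edges between $K$ and $X$. Call the result $G$. Any two vertices of $X$ form a heavy pair of $G$. The graph $G-X$ is a disjoint union of cliques, and adding one vertex of $X$ to it creates no induced $P_4$. Hence $G$ is $P_4$-heavy.

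A Hamilton path of $B$ has both ends in $X$, so it closes through $K$ to a Hamilton cycle of $G$. Conversely, $\omega(G-X)=|X|$, so a Hamilton cycle of $G$ passes through $K$ in a single subpath. Deleting that subpath leaves a Hamilton path of $B$.
\end{proof}

Theorem~\ref{t:heavy} follows. \qed

\end{document}
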